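\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title{\sl Nonpersistence of full-dimensional tori with polynomial decay:\\ arbitrary comparison constants and the range $M\le4\kappa+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quintic nonlinear Schr\"odinger equation $iu_t-u_{xx}+T_vu+\mu|u|^4u=0$ on the circle, in the action tube $A\le\la j^M|q_j|^2\le RA$. For every $\kappa\ge1$ and every $R>1$, we construct a bounded multiplier, Diophantine in Bourgain's sense with exponent $\kappa$, for which the tube contains no invariant torus homotopic to the unperturbed one. This holds for all $3<M\le4\kappa+2$ and all small $\mu A^2\ne0$. If $R<3$, the multiplier has norm at most $11/10$ and every trajectory leaves the tube by time $(|\mu|A^2)^{-3}$. Tong and Li obtained nonpersistence for $R=13/7$ and $3<M<4\kappa+\frac12$. The larger range of $M$ comes from computing the second-order frequency shift and tuning a dense family of resonances against it. Arbitrary $R$ is reached through many resonances sharing one mode.

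\medskip
\noindent{\bf Keywords:} Full-dimensional tori, polynomial decay, converse KAM theory, nonlinear Schr\"odinger equations, Birkhoff normal form

\noindent{\bf 2020 Mathematics Subject Classification:} 37K55, 35Q55, 37K45, 35B15
\end{abstract}

\section{Introduction}

\textit{Does a Diophantine torus with polynomially decaying actions survive a small perturbation if each action may change by a large constant factor?} The persistence problem at polynomial decay goes back to Kuksin \cite[Problem~7.1]{Kuk04} and Bourgain \cite[Section~3]{Bou04}. Tong and Li \cite{TL26} recently showed that persistence can fail for the quintic nonlinear Schr\"odinger equation (NLS) when the actions may change by at most thirty percent. As they point out, their theorem leaves open the case of larger comparison constants.

We show that persistence can fail for any prescribed comparison constants. We also enlarge the range of decay exponents and the tube from which all trajectories escape.

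\subsection{Main result}

Put $\T=\R/(2\pi\Z)$ and $\la j=\max\{1,|j|\}$. Given a bounded real sequence $v$, consider
\begin{equation}\label{eq:nls}
iu_t-u_{xx}+T_vu+\mu|u|^4u=0,\quad x\in\T,\quad T_ve^{ijx}=v_je^{ijx}.
\end{equation}
With $u=\sum_jq_je^{ijx}$ and $\lambda_j=j^2+v_j$, this is the Hamiltonian system
\begin{equation}\label{eq:fourier}
\dot q_j=i\partial_{\bar q_j}(H_0+\mu P),\quad H_0=\sum_j\lambda_j|q_j|^2,\quad P=\frac13\int_\T|u|^6\frac{dx}{2\pi}.
\end{equation}
By a trajectory we mean a continuous curve in $h^1=\{q:\sum_j\la j^2|q_j|^2<\infty\}$ that solves \eqref{eq:fourier} coordinatewise. For $M>3$, $A>0$ and $R>1$, define the action tube
\[
\mathcal U_{M,A,R}=\{q:\ A\le\la j^M|q_j|^2\le RA\ \text{ for all }j\in\Z\}.
\]
It is compact in $h^1$ and is foliated by invariant tori when $\mu=0$.

A \textit{primary invariant torus} in the tube is a union of forward complete trajectories of the form $K(\T^\Z)$, where $K:\T^\Z\to\mathcal U_{M,A,R}$ is continuous and
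\[
K_j(\theta)=|K_j(\theta)|e^{i(\theta_j+\psi_j(\theta))}
\]
with continuous real functions $\psi_j$. In other words, $K$ is homotopic in the tube to an unperturbed torus. We require no smallness, no differentiability and no conjugacy to a rotation. A trajectory in the tube, defined on $\R$, is \textit{nonresonant almost periodic} if each $q_j$ is Bohr almost periodic and the mean motions $\lim_{t\to\infty}t^{-1}\arg q_j(t)$ are rationally independent.

\begin{theorem}\label{thm:main}
Let $\kappa\ge1$ and $R>1$. There are a bounded real sequence $v$ and a constant $\gamma>0$ with the following properties. Every nonzero finitely supported integer sequence $\ell$ satisfies
\begin{equation}\label{eq:DC}
\dist(\ell\cdot\lambda,\Z)\ge\frac\gamma{D_\kappa(\ell)},\quad D_\kappa(\ell)=\prod_{j\in\Z}\bigl(1+\ell_j^2\la j^{2\kappa}\bigr).
\end{equation}
Moreover, to every
\begin{equation}\label{eq:range}
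3<M\le4\kappa+2
\end{equation}
corresponds $\mu_*>0$ such that the following hold whenever $A>0$ and $0<|\mu|A^2<\mu_*$.
\begin{itemize}
\item[(i)] The tube $\mathcal U_{M,A,R}$ contains no primary invariant torus and no nonresonant almost-periodic trajectory of \eqref{eq:nls}. No trajectory with $q_j(0)>0$ for all $j$ stays in the tube for $0\le t\le(|\mu|A^2)^{-3}$.
\item[(ii)] If $R<3$, then $\|v\|_{\ell^\infty}\le11/10$, and no trajectory at all stays in $\mathcal U_{M,A,R}$ for $0\le t\le(|\mu|A^2)^{-3}$.
\end{itemize}
\end{theorem}

The tube in \cite[Theorem~1.1]{TL26} is $\mathcal U_{M,0.7A,13/7}$, so part (ii) contains that theorem. It replaces the relative width $3/10$ by any number below $1/2$, and the restriction $M<4\kappa+\frac12$ by \eqref{eq:range}. For $\kappa=1$, the range grows from $3<M<9/2$ to $3<M\le6$. Part (i) with $R=16$ covers the bounds $\frac12\sqrt{I_j}\le|q_j|\le2\sqrt{I_j}$, relative to reference actions $I_j$, in the form used by Bourgain \cite{Bou05}.

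\begin{remark}
The multiplier is specially constructed and depends on $R$. For $R\ge3$, we do not exclude all confined trajectories. We also do not prove that \eqref{eq:range} is optimal, although the following heuristic count suggests it.

A bounded multiplier admits only $O(m)$ nearly resonant quartets of modes with indices of order $m$. Their widths $|\mu|m^{-M}$ must cover the possible values of a frequency shift of size $\mu^2m^{-2}$, which requires $|\mu|\lesssim m^{3-M}$. By \eqref{eq:DC}, a linear detuning can cancel this shift only if $\mu^2m^{-2}\gtrsim m^{-8\kappa}$. For large $m$, the two conditions force $M\le4\kappa+2$.
\end{remark}

\subsection{Background}

For suitable multipliers, Bourgain \cite{Bou05} constructed full-dimensional tori of \eqref{eq:nls} with actions of order $e^{-c\sqrt{|j|}}$. The decay was relaxed to $e^{-c|j|^\theta}$, $0<\theta<1$, by Cong, Liu, Shi, and Yuan \cite{CLSY18}, and to $e^{-c(\log|j|)^\sigma}$, $\sigma>2$, by Cong \cite{Con24}. Biasco, Massetti, and Procesi \cite{BMP23} reached finite regularity with sparse sets of excited modes. For NLS with a cubic term and no external parameters, Bernier and Procesi \cite{BP26} obtained Lagrangian tori with rapidly decaying actions.

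The closest work to ours is \cite{TL26}. We take from it the use of nearly resonant high-frequency blocks, the random multiplier subject to affine relations, the use of fractional moments of the divisors, and the reciprocal-action inequality in Section~\ref{sec:escape}. Four-mode exchanges in the quintic NLS were found earlier by Gr\'ebert and Thomann \cite{GT12}. Our normal form is a standard one, in the line of \cite{BG06}. Polynomials with bounded coefficients are used in \cite{FG13}, and thresholds on the divisors in \cite{BG06,BG22}.

\subsection{Proof strategy}

In \cite{TL26}, all terms of order $\mu^2$ are treated as errors. For $M>4\kappa+1$, some of them exceed the interaction responsible for the escape, and they depend on the unknown trajectory. We keep these terms and proceed in three steps.
\begin{itemize}
\item The multiplier is a $4$-periodic sequence plus a random term of size $1/\la j$. The second-order shift of a resonance at $m$ is then $\mu^2m^{-2}\mathcal C(q)$ to leading order, with one polynomial $\mathcal C$ for all blocks. Averaging replaces $\mathcal C(q(t))$ by a positive constant.
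\item The blocks fill an arithmetic progression, and their detunings are close to $-\alpha m^{-8\kappa}$. Consecutive detunings differ by a relative amount $O(1/m)$. Hence some block cancels the shift to this accuracy, whatever the trajectory.
\item For $R<3$, a block is one quartet, and conservation of the reduced energy forces escape. For larger $R$, a block consists of many quartets with a common mode. Their contributions add up when the phases are aligned, and every primary torus contains such a point.
\end{itemize}
Section~\ref{sec:mass} introduces the scales and the normal form, and Section~\ref{sec:multiplier} defines the multiplier. Section~\ref{sec:reduction} derives the equations on a block. Section~\ref{sec:escape} treats the limiting system, and Section~\ref{sec:completion} deduces the theorem. The arithmetic estimates are proved in Section~\ref{sec:aux}.

\section{Conserved mass and polynomial normal forms}\label{sec:mass}

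\subsection{A confined trajectory and its scales}

Replacing $q$ by $q/\sqrt A$ replaces $\mu$ by $\mu A^2$, so we assume $A=1$. Set
\[
p=M/2>3/2,\quad X_p=\{q:\|q\|_p=\sup\nolimits_j\la j^p|q_j|<\infty\}\subset\ell^1.
\]
Throughout, $q(t)$ is a trajectory lying in $\mathcal U_{M,1,R}$ for $0\le t\le|\mu|^{-3}$. The series $\sum_j\frac d{dt}|q_j|^2=-2\mu\sum_j\operatorname{Im}(\bar q_j\partial_{\bar q_j}P)$ converges uniformly to $-6\mu\operatorname{Im}P=0$. Thus the mass $S=\sum_j|q_j|^2$ is constant, and $1\le S\le R\sum_j\la j^{-M}$.

Lemma~\ref{lem:escape} provides constants $T_0,\eta>0$ depending only on $R$. The multiplier involves a parameter $0<\alpha\le\min\{1/100,1/T_0\}$, fixed in Section~\ref{sec:completion}. There we also select a large integer $m$ with
\begin{equation}\label{eq:scale}
|\mu|\le\sqrt\alpha\,m^{1-4\kappa}.
\end{equation}
Put
\[
\beta=6S|\mu|m^{-M},\quad T=T_0/\beta,\quad\delta=|\mu|^{0.99},\quad\varepsilon=\sqrt\alpha\,m^{M-4\kappa-2}.
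\]
Since $\kappa\ge1$, conditions \eqref{eq:range} and \eqref{eq:scale} imply
\begin{equation}\label{eq:scales}
|\mu|\le m^{-3},\quad\delta\le m^{-2.97},\quad|\mu|m^{M-3}\le\varepsilon,\quad\mu^2m^M\le\sqrt\alpha\,\varepsilon\le\alpha,\quad T\le|\mu|^{-3}.
\end{equation}

Constants in $\lesssim$ and $O(\cdot)$ depend only on $\kappa,R,M$ and on fixed degrees. In particular, they are independent of $\alpha$, which matters at the endpoint $M=4\kappa+2$. Constants in $\lesssim_v$ may also depend on $\alpha$ and on the chosen multiplier. The notation $o(\cdot)$ refers to $m\to\infty$ under \eqref{eq:scale}, with $v$ fixed, uniformly in the trajectory and in $0\le t\le T$.

\subsection{Polynomials with bounded coefficients}

The \textit{exponent} of a monomial $\prod_jq_j^{a_j}\bar q_j^{b_j}$ is $\ell=a-b$. A \textit{polynomial} is a possibly infinite combination of distinct monomials, with bounded degrees and bounded coefficients, whose exponents satisfy
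\begin{equation}\label{eq:conserve}
\sum_j\ell_j=\sum_jj\ell_j=0.
\end{equation}
We write $\|F\|$ for the supremum of the moduli of its coefficients. A \textit{$j$-polynomial} is a combination $E$ of monomials such that $\bar q_jE$ is a polynomial. Its exponents and norm are defined to be those of $\bar q_jE$.

For a real polynomial $F$, the $j$th component of $X_F=(i\partial_{\bar q_j}F)_j$ is a $j$-polynomial. If $G$ is a polynomial or a $j$-polynomial, so are $FG$ and $\{G,F\}=DG[X_F]$, where $D$ is the real derivative. Exponents add under both operations, and
\[
\|FG\|+\|\{G,F\}\|\lesssim\|F\|\,\|G\|.
\]
Indeed, the factors of a monomial can be divided between $F$ and $G$ in boundedly many ways, and \eqref{eq:conserve} then determines the contracted index.

For $\ell\ne0$ satisfying \eqref{eq:conserve}, we have $|\ell|_1\ge4$. List its indices, with multiplicities $|\ell_j|$, so that $|n_1|\ge|n_2|\ge\cdots$, and set
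\[
\Pi(\ell)=\prod_{k\ge1}\la{n_k},\quad\Pi_*(\ell)=\prod_{k\ge3}\la{n_k}.
\]

\begin{lemma}\label{lem:weights}
Let $F$ be a polynomial and $E$ a $j$-polynomial. For $\|q\|_p\lesssim1$ and $\|h\|_p\le1$,
\[
|F(q)|+|DF(q)[h]|\lesssim\|F\|,\quad|E(q)|+|DE(q)[h]|\lesssim\|E\|\la j^{-p}.
\]
If the coefficients with exponent $\ell$ are bounded by $f(\ell)$, and $f(0)=0$, then
\[
|F(q)|\lesssim\sum_{\ell\neq0} f(\ell)\Pi(\ell)^{-p},\quad
|E(q)|+|DE(q)[h]|\lesssim\la j^{-p}\sum_{\ell\neq0} f(\ell)\Pi_*(\ell)^{-p}.
\]
These bounds also hold for the sums of the absolute values of the terms.
\end{lemma}

\begin{proof}
The first two bounds follow from $\sum_a\la a^{-p}<\infty$ and $\sum_a\la a^{-p}\la{j-a}^{-p}\lesssim\la j^{-p}$.

A monomial with exponent $\ell$ is the product of a fixed monomial of weight $\Pi(\ell)^{-p}$ and boundedly many actions, whose weights are summable. This gives the third bound.

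For the fourth, remove the factor $\bar q_j$. If $\ell_j\ge0$, it comes from an action and leaves a factor of weight $\la j^{-p}$. If $\ell_j<0$, the remaining weight is $\la j^p\Pi^{-p}\lesssim\la j^{-p}\Pi_*^{-p}$, because $\la j\le\la{n_1}\lesssim\la{n_2}$ by \eqref{eq:conserve}.
\end{proof}

For $\zeta>0$, split $F=F^{\le\zeta}+F^{>\zeta}$ according to the size of $|\ell\cdot\lambda|$. Let $\mathcal L_\zeta F$ be obtained by dividing each coefficient of $F^{>\zeta}$ by $i\ell\cdot\lambda$. With the same notation for $j$-polynomials, we have, term by term,
\begin{equation}\label{eq:homological}
D(\mathcal L_\zeta F)[i\lambda q]=F^{>\zeta},\quad
D(\mathcal L_\zeta E)[i\lambda q]=i\lambda_j\mathcal L_\zeta E+E^{>\zeta}.
\end{equation}
Whenever we differentiate such a series in time, we apply \eqref{eq:homological} to finite sums, integrate, and pass to the limit by Lemma~\ref{lem:weights}. Differential equations are understood almost everywhere.

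\subsection{A normal form along the trajectory}

\begin{lemma}\label{lem:normal}
Fix an integer $L\ge2$, and let $\delta\le\zeta\le1$. For small $\mu$, we can write $q(t)=\Phi(y(t))$, where $\Phi$ is a composition of $L$ time-one flows of real polynomials of norm $O(|\mu|/\zeta)$. The coordinates of $y$ are Lipschitz in time and satisfy
\[
\dot y_j=i\lambda_jy_j+i\partial_{\bar y_j}Z(y)+O\bigl(|\mu|^{L+1}\zeta^{-L}\la j^{-p}\bigr),\quad Z=\sum_{k=1}^L\mu^kZ_k.
\]
Here $Z_k=Z_k^{\le\zeta}$ is a real homogeneous polynomial of degree $4k+2$, with $\|Z_k\|\lesssim\zeta^{1-k}$, and
\begin{equation}\label{eq:Z12}
Z_1=P^{\le\zeta},\quad Z_2=\{P-\tfrac12P^{>\zeta},\mathcal L_\zeta P\}^{\le\zeta}.
\end{equation}
\end{lemma}

\begin{proof}
First keep only the modes $|j|\le J$. Suppose that after $k-1$ steps the Hamiltonian is $H_0+\sum_{n\le L}\mu^nP_n+\mathcal R$, where $\|P_n\|\lesssim\zeta^{1-n}$, $P_n=P_n^{\le\zeta}$ for $n<k$, and $\|X_{\mathcal R}\|_p\lesssim|\mu|^{L+1}\zeta^{-L}$ on a fixed ball.

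The polynomial $G=\mu^k\mathcal L_\zeta P_k$ has norm $O((|\mu|/\zeta)^k)$ and satisfies $\{H_0,G\}=-\mu^kP_k^{>\zeta}$. By Lemma~\ref{lem:weights}, its time-one flow is $C^1$-close to the identity on that ball. Compose with this flow and apply Taylor's formula. On a slightly smaller ball, the result has the same form and bounds, with $P_k$ replaced by $P_k^{\le\zeta}$ and the lower orders unchanged. Since $H_0$ enters only through $\{H_0,G\}$, the constants are independent of $J$ and $\lambda$. The first two steps give \eqref{eq:Z12}.

The projection of $q(t)$ onto $|j|\le J$ solves the truncated system up to a forcing of $\ell^1$ norm $O(J^{1-p})$. The transformations and their inverses have uniformly bounded derivatives on $\ell^1$, by Young's inequality. Each coefficient in the construction is independent of $J$ for large $J$. Hence the polynomial vector fields and their flows converge in $\ell^1$, uniformly on the ball of $X_p$. Letting $J\to\infty$ in the integrated coordinate equations proves the lemma.
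\end{proof}

\section{A fixed multiplier and weighted divisor estimates}\label{sec:multiplier}

\subsection{Blocks with a common mode}

Take $N=1$ if $R<3$, and $N=\lceil46R^2\rceil$ otherwise. Define
\[
b=5^{N-1},\quad h_r=5^{r-1},\quad k_r=2\cdot5^{N-r},\quad g_r=h_r+k_r,\quad1\le r\le N.
\]
Then $h_rk_r=2b$, and $(h_r,k_r,g_r)\equiv(1,2,3)\pmod4$. The $g_r$ are distinct, since sum and product determine an unordered pair. Thus
\[
B=\{0\}\cup\{h_r,k_r,g_r:1\le r\le N\}\subset[0,3b]
\]
has $3N+1$ elements. As $m$ runs over the positive multiples of $4b$, the blocks $B_m=m+B$ are disjoint. With $e_j$ the coordinate vectors, put
\[
\sigma^{m,r}=e_m-e_{m+h_r}-e_{m+k_r}+e_{m+g_r},\quad
\Lambda_m=\bigoplus_r\Z\sigma^{m,r},\quad\Lambda=\bigoplus_m\Lambda_m.
\]
We have $|\sum_rt_r\sigma^{m,r}|_1=3\sum_r|t_r|+|\sum_rt_r|$. The only elements of $\Lambda_m$ of norm at most four are therefore $0$ and the vectors $\pm\sigma^{m,r}$.

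Let $\chi$ be the $4$-periodic sequence with $(\chi_0,\chi_1,\chi_2,\chi_3)=(-1,1,1,-1)$. For $\sigma=\sigma^{m,r}$ and $n\in\Z$,
\begin{equation}\label{eq:pattern}
\sum_j\sigma_j=\sum_j\sigma_jj=0,\quad\sum_j\sigma_jj^2=4b,\quad\sum_j\sigma_j\chi_{j+n}=-4\cos\frac{\pi n}2.
\end{equation}
Call $j\in\Z$ \textit{free} if it is not of the form $m+g_r$. Let $(\xi_j)_{j\in\Z}$ be independent and uniform on $[2,3]$. Set $v_j=b\chi_j+w_j$, where
\begin{equation}\label{eq:potential}
\begin{aligned}
w_j&=\frac{\xi_j}{100\la j}\quad\text{for free }j,\\
w_{m+g_r}&=w_{m+h_r}+w_{m+k_r}-w_m-\alpha m^{-8\kappa}\Bigl(1+\frac{\xi_{m+g_r}}m\Bigr).
\end{aligned}
\end{equation}
Every realization satisfies $|w_j|\le1/(10\la j)$, so $\|v\|_{\ell^\infty}\le b+1/10$. This bound is $11/10$ when $R<3$. Also $w_j\ge1/(200\la j)$ for large $|j|$, and
\begin{equation}\label{eq:detuning}
\sigma^{m,r}\cdot\lambda=\sigma^{m,r}\cdot w=-\alpha m^{-8\kappa}\Bigl(1+\frac{\xi_{m+g_r}}m\Bigr).
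\end{equation}

\subsection{The inverse sums}

Let $\mathcal A_d$ consist of the nonzero $\ell$ satisfying \eqref{eq:conserve}, $|\ell|_1\le d$ and $|\sum_jj^2\ell_j|\le d$. Since $v$ is bounded, the nonzero exponents with bounded $|\ell|_1$ and bounded $|\ell\cdot\lambda|$ lie in a fixed $\mathcal A_d$. Conversely, $|\ell\cdot\lambda|$ is bounded on $\mathcal A_d$. For $0\ne\ell\in\Lambda$, put $a(\ell)=\min\supp\ell$.

\begin{proposition}\label{prop:multiplier}
Almost every realization of \eqref{eq:potential} satisfies \eqref{eq:DC} for some $\gamma>0$ and makes the three sums
\begin{equation}\label{eq:inverse}
\sum_{\ell\in\mathcal A_d\setminus\Lambda}\frac{\Pi_*(\ell)^{-4/3}}{|\ell\cdot\lambda|},\quad
\sum_{\ell\in\mathcal A_d\setminus\Lambda}\frac{\Pi(\ell)^{-10/9}}{|\ell\cdot\lambda|},\quad
\sum_{\ell\in\mathcal A_d\cap\Lambda}\frac{\Pi(\ell)^{-1/3}}{a(\ell)^{8\kappa+1}|\ell\cdot\lambda|}
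\end{equation}
finite for every $d$.
\end{proposition}

The proof is given in Section~\ref{sec:aux}. Until then, $v$ denotes such a realization.

\section{Reduction to one block with its second-order detuning}\label{sec:reduction}

Fix a large multiple $m$ of $4b$ satisfying \eqref{eq:scale}. Let $y(t)$ and $Z=\mu Z_1+\mu^2Z_2$ be given by Lemma~\ref{lem:normal} with $\zeta=1$ and $L=2$. Then $\|y-q\|_p\lesssim|\mu|$. For $z\in\mathbb C^B$, define
\[
W(z)=-\frac12\sum_{n\in B}|z_n|^4+4\operatorname{Re}\sum_{r=1}^Nz_0z_{g_r}\bar z_{h_r}\bar z_{k_r}.
\]
By translation, we also regard $W$ as a function on $\mathbb C^{B_m}$. For $j\in B_m$, let $|y_j|^2\Omega_j(y)$ be the sum of those terms of $Z_2$ whose only factors indexed in $B_m$ are one $y_j$ and one $\bar y_j$. The polynomial $\Omega_j$ is real.

\subsection{Isolating the block}

\begin{proposition}\label{prop:block}
There are a bounded real function $\Gamma(t)$ and Lipschitz functions $Y_j(t)=q_j(t)+o(m^{-p})$, $j\in B_m$, such that
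\begin{equation}\label{eq:block}
\dot Y_j=i\bigl(\lambda_j+\Gamma+\mu^2\Omega_j(y)\bigr)Y_j+6i\mu S\,\partial_{\bar Y_j}W(Y)+\bigl(O(\varepsilon)+o(1)\bigr)|\mu|m^{-3p}.
\end{equation}
\end{proposition}

\begin{proof}
Write $Z=Z^\flat+Z^\sharp$, where $Z^\flat$ contains the exponents with $\ell|_{B_m}\in\Lambda_m$. Fix $j\in B_m$.

\textit{The retained terms.} Each monomial of $Z^\flat$ has an even number of factors indexed in $B_m$. If there are exactly two, they form an action. These monomials contribute $\omega_j(y)y_j$ to $\partial_{\bar y_j}Z^\flat$, where
\[
\omega_j=\mu\Gamma_1+\mu^2\Omega_j.
\]
The real quartic polynomial $\Gamma_1$ is independent of $j$, because neither the coefficients in $P$ nor the divisors depend on the index of that action.

Consider next a monomial of $Z_1^\flat$ with exactly four factors in $B_m$. The other two form an action by \eqref{eq:conserve}, and the exponent is $0$ or $\pm\sigma^{m,r}$. By \eqref{eq:detuning}, all such monomials of $P$ occur in $Z_1$. With $S_B=\sum_{n\in B_m}|y_n|^2$ and $S'=\sum_{n\notin B_m}|y_n|^2$, their sum is
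\[
\frac93S'\Bigl(2S_B^2-\sum_{n\in B_m}|y_n|^4+8\operatorname{Re}\sum_ry_my_{m+g_r}\bar y_{m+h_r}\bar y_{m+k_r}\Bigr)=6S'(S_B^2+W).
\]
The remaining terms contribute $O(|\mu|m^{-5p}+\mu^2m^{-3p})$ to the derivative. Since $S'=S+o(1)$,
\begin{equation}\label{eq:flat}
\partial_{\bar y_j}Z^\flat=\omega_jy_j+6\mu S\bigl(2S_By_j+\partial_{\bar y_j}W\bigr)+o(|\mu|m^{-3p}).
\end{equation}

\textit{The other terms.} For a sufficiently large fixed $d$, let $\mathcal S=\{\ell\in\mathcal A_d:\ell|_{B_m}\notin\Lambda_m\}$. Lemma~\ref{lem:count} gives $\Pi_*\gtrsim m$ on $\mathcal S$. The first sum in \eqref{eq:inverse} therefore yields
\begin{gather}
\sum_{\ell\in\mathcal S}\Pi_*^{-p}\Bigl(1+\frac1{|\ell\cdot\lambda|}\Bigr)\lesssim_vm^{4/3-p},\label{eq:S1}\\
\sum_{\ell\in\mathcal S,\ |\ell\cdot\lambda|\le\delta}\Pi_*^{-p}
\le\Bigl(\sum_{\ell\in\mathcal S,\ |\ell\cdot\lambda|\le\delta}\Pi_*^{-4/3}\Bigr)^{3p/4}
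\lesssim_v\delta^{3p/4}\le m^{-2.2p}.\label{eq:S2}
\end{gather}
Define $j$-polynomials by
\[
E_0=i\partial_{\bar y_j}Z^\sharp,\quad G_k=\mathcal L_\delta E_k,\quad E_{k+1}=i\omega_jG_k-\{G_k,Z^\flat\},\quad0\le k<300.
\]
Each step changes $\ell|_{B_m}$ by an element of $\Lambda_m$ and $\ell\cdot\lambda$ by at most one. Hence all exponents stay in $\mathcal S$. Also $\|E_k\|\lesssim|\mu|^{1+k/100}$, so the coefficients of $G_k$ are $O(|\mu|/|\ell\cdot\lambda|)$. Lemma~\ref{lem:weights} and \eqref{eq:S1}--\eqref{eq:S2} give, for $\|h\|_p\le1$,
\begin{gather*}
|G_k|+|DG_k[h]|\lesssim_v|\mu|m^{4/3-2p},\quad\|X_{Z^\sharp}\|_p\lesssim_v|\mu|m^{4/3-p},\\
|E_k^{\le\delta}|\lesssim_v|\mu|m^{-3.2p},\quad|E_{300}|\lesssim\mu^4m^{-p}.
\end{gather*}
By \eqref{eq:homological} and Lemma~\ref{lem:normal},
\[
\frac d{dt}G_k(y)=i(\lambda_j+\omega_j)G_k+E_k-E_{k+1}-E_k^{\le\delta}+DG_k[X_{Z^\sharp}+O(|\mu|^3)],
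\]
where $O(|\mu|^3)$ is measured in $X_p$. The last two terms, together with $E_{300}$, are
\[
\lesssim_v|\mu|m^{-3p}\bigl(m^{-0.2p}+|\mu|m^{8/3}+|\mu|^3m^M\bigr)=o(|\mu|m^{-3p})
\]
by \eqref{eq:scales}. Put $Y_j=y_j-\sum_{k<300}G_k(y)=q_j+o(m^{-p})$. The sum of the differences $E_k-E_{k+1}$ cancels $E_0$ in the equation for $y_j$. Using \eqref{eq:flat}, we obtain
\[
\dot Y_j=i(\lambda_j+\omega_j)Y_j+6i\mu S\bigl(2S_By_j+\partial_{\bar y_j}W(y)\bigr)+O(|\mu|^3m^{-p})+o(|\mu|m^{-3p}).
\]
Replacing $y$ by $Y$ in the cubic terms costs $o(|\mu|m^{-3p})$. Since $\mu^2m^M\le\varepsilon$, this proves \eqref{eq:block} with $\Gamma=\mu\Gamma_1(y)+12\mu SS_B$.
\end{proof}

\subsection{Computing the second-order detuning}

For $\nu=(a_1,a_2,a_3,a_4)\in\Z^4$, write
\[
y_\nu=y_{a_1}y_{a_2}\bar y_{a_3}\bar y_{a_4},\quad
n_\nu=a_1+a_2-a_3-a_4,\quad
\lambda_\nu=\lambda_{a_1}+\lambda_{a_2}-\lambda_{a_3}-\lambda_{a_4},
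\]
and $\Pi_\nu=\prod_k\la{a_k}$. Define the real polynomial
\begin{equation}\label{eq:C}
\mathcal C(y)=9b\sum_{n\ne0}\frac{1-\cos(\pi n/2)}{n^2}
\sum_{\substack{n_\nu=n_{\nu'}=n\\|\lambda_\nu-\lambda_{\nu'}|\le1}}y_\nu\overline{y_{\nu'}}.
\end{equation}
It has nonnegative coefficients, satisfies $\|\mathcal C\|\lesssim1$, and does not depend on the block.

\begin{lemma}\label{lem:shift}
For $1\le r\le N$ and $\sigma=\sigma^{m,r}$,
\[
\sum_j\sigma_j\Omega_j(y)=m^{-2}\mathcal C(y)+O(m^{-3}+m^{8/3-M}).
\]
\end{lemma}

\begin{proof}
We have $\partial_{\bar y_k}P=\sum_{\boldsymbol n}y_{\boldsymbol n}$, where $y_{\boldsymbol n}=y_{n_1}y_{n_2}y_{n_3}\bar y_{n_4}\bar y_{n_5}$ and $n_1+n_2+n_3-n_4-n_5=k$. The associated divisor is
\[
\Delta_{\boldsymbol n}=\lambda_{n_1}+\lambda_{n_2}+\lambda_{n_3}-\lambda_{n_4}-\lambda_{n_5}-\lambda_k.
\]
Expanding the bracket in \eqref{eq:Z12} gives
\[
Z_2=\sum_k\ \sum_{|\Delta_{\boldsymbol n}-\Delta_{\boldsymbol n'}|\le1}
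\bigl(\Psi(\Delta_{\boldsymbol n},\Delta_{\boldsymbol n'})+\Psi(\Delta_{\boldsymbol n'},\Delta_{\boldsymbol n})\bigr)\,y_{\boldsymbol n}\overline{y_{\boldsymbol n'}},
\]
where both quintuples have output $k$ and $\Psi(\Delta,\Delta')=\Delta^{-1}\mathbf 1_{|\Delta|>1}(1-\frac12\mathbf 1_{|\Delta'|>1})$. The coefficient in parentheses has modulus at most two. It equals $\frac12(\Delta_{\boldsymbol n}^{-1}+\Delta_{\boldsymbol n'}^{-1})$ when both divisors exceed one in modulus.

Consider the terms defining $\Omega_j$. If both occurrences of $j$ lie in one quintuple, then $k$ and the divisors are independent of $j$. These terms cancel in $\sum_j\sigma_j\Omega_j$. Otherwise $j$ occupies an unconjugated position in both quintuples, or a conjugated position in both.

Deleting $j$ leaves two quadruples $\nu,\nu'$ with entries outside $B_m$. In the conjugated case we define $y_\nu,n_\nu,\lambda_\nu$ with the signs $(+,+,+,-)$. In both cases $n_\nu=n_{\nu'}=:n$ and $|\lambda_\nu-\lambda_{\nu'}|\le1$, and these conditions do not involve $j$. Put $Q=\min\{\Pi_\nu,\Pi_{\nu'}\}$, and let $c_0>0$ be a small constant. Since $p>3/2$,
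\begin{equation}\label{eq:pairs}
\begin{aligned}
\sum_{\nu,\nu'}Q\,|y_\nu y_{\nu'}|&\lesssim\Bigl(\sum_\nu\Pi_\nu^{1/2-p}\Bigr)^2\lesssim1,\\
\sum_{Q>c_0m}|y_\nu y_{\nu'}|&\lesssim\Bigl(m^{4/3-p}\sum_\nu\Pi_\nu^{-4/3}\Bigr)^2\lesssim m^{8/3-M}.
\end{aligned}
\end{equation}
We may thus assume $Q\le c_0m$. Note that $|n|\le4Q$ and $|\lambda_\nu|+|\lambda_{\nu'}|\lesssim Q^2$.

In the conjugated case, the divisor is $\lambda_\nu-\lambda_j-\lambda_{n-j}\le-m^2$, and it varies by $O(m)$ as $j$ ranges over $B_m$. Its reciprocal varies by $O(m^{-3})$, and the same holds for $\nu'$. This case contributes $O(m^{-3})$.

In the unconjugated case, there are nine choices of positions, and the divisor is $\Delta_j=\lambda_\nu+\lambda_j-\lambda_{j+n}$. The terms with $n=0$ are independent of $j$ and cancel. For $n\ne0$, inequality \eqref{eq:elementary} gives $|\lambda_\nu|+|\lambda_{\nu'}|\lesssim|n|Q$. Hence $\Delta_j=-(a+u_j)$, where
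\[
a=2mn+n^2-\lambda_\nu=2mn\bigl(1+O(Q/m)\bigr),\quad
u_j=2(j-m)n+v_{j+n}-v_j=O(|n|).
\]
By \eqref{eq:pattern} and the decay of $w$,
\[
\sum_j\sigma_ju_j=4b\bigl(1-\cos(\pi n/2)\bigr)+O(1/m).
\]
Expanding $\Delta_j^{-1}=-a^{-1}+u_ja^{-2}+O(m^{-3})$, we find
\[
\sum_j\frac{\sigma_j}{\Delta_j}=\frac{b\,(1-\cos(\pi n/2))}{m^2n^2}+O(Qm^{-3}),
\]
and likewise for $\nu'$. The errors sum to $O(m^{-3})$ by \eqref{eq:pairs}.

The main terms sum to $m^{-2}\mathcal C(y)$, except for the pairs with $Q>c_0m$ or with an entry in $B_m$. Restoring these pairs costs $O(m^{8/3-M}+m^{-2-p})$.
\end{proof}

\subsection{Averaging the second-order detuning}

At the endpoint of \eqref{eq:range}, the time average of $\mathcal C$ is needed to accuracy $1/m$. We obtain it from a normal form of higher order.

\begin{lemma}\label{lem:average}
For small $\mu$, there is a number $c$ with $1\le c\lesssim1$, depending on $v,\mu,q(0)$ but not on $m$, such that
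\[
\mu^2m^{-2}\int_0^t\bigl(\mathcal C(y(t'))-c\bigr)\,dt'=o(1),\quad0\le t\le T.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:normal} with $\zeta=\delta$ and $L=400$. Write $q=\Phi(x)$, and denote this normal form by $\widetilde Z$. Then $\|\widetilde Z\|\lesssim|\mu|$, and the remainder in the equation for $x$ is $O(|\mu|^5)$ in $X_p$. Taylor's formula gives a real polynomial $F_0$ with
\[
\mathcal C(y)=\mathcal C(q)+O(|\mu|)=F_0(x)+O(|\mu|),\quad\|F_0-\mathcal C\|\lesssim|\mu|^{0.01}.
\]
Set $F_{k+1}=-\{\mathcal L_\delta F_k,\widetilde Z\}$, so that $\|F_k\|\lesssim|\mu|^{k/100}$. By \eqref{eq:homological},
\begin{equation}\label{eq:parts}
\mathcal C(y)=\frac d{dt}G(x)+F(x)+O(|\mu|),\quad
G=\sum_{k<100}\mathcal L_\delta F_k,\quad F=\sum_{k<100}F_k^{\le\delta}.
\end{equation}
Let $f$ be the part of $F$ with exponent zero, and put $c=f(x(0))$. The exponent-zero part of $\mathcal C$ is a sum of nonnegative terms. The choice $\nu=\nu'=(1,0,0,0)$ in \eqref{eq:C} contributes $9b|q_1|^2|q_0|^6\ge9$ on the tube. Thus $1\le c\lesssim1$ for small $\mu$.

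Put $J=m^{2/(8\kappa+1)}$. The nonzero exponents of $F$ and $\widetilde Z$ lie in a fixed $\mathcal A_d$ and satisfy $|\ell\cdot\lambda|\le\delta$. We divide them into three classes. Arguing as in \eqref{eq:S2} with the last two sums in \eqref{eq:inverse}, we get
\[
\sum_{\ell\notin\Lambda}\Pi^{-p}\lesssim_v\delta^{0.9p}\le m^{-2.67p},\quad
\sum_{\ell\in\Lambda,\ a(\ell)\le J}\Pi^{-p}\lesssim_v(\delta m^2)^{3p}\le m^{-2.67p}.
\]
Each block met by an element of $\Lambda$ contributes at least four factors to $\Pi$, so
\[
\sum_{\ell\in\Lambda,\ a(\ell)>J}\Pi^{-p}\lesssim J^{1-4p}\le J^{1-M}.
\]
Lemma~\ref{lem:weights} now gives $|F(x)-f(x)|\lesssim_vm^{-2.67p}+J^{1-M}$.

Monomials of the third class commute with $|x_j|^2$ for $|j|\le J$. We bound the actions with $|j|>J$ by their size and obtain, for $t\le T$,
\[
\sum_j\bigl||x_j(t)|^2-|x_j(0)|^2\bigr|
\lesssim_vT\bigl(|\mu|m^{-2.67p}+|\mu|^5\bigr)+J^{1-M}
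\lesssim m^{-0.67p}+\mu^2+J^{1-M}.
\]
As a function of the actions, $f$ is Lipschitz on bounded subsets of $\ell^1$. The same bound therefore holds for $|f(x(t))-c|$.

Finally, $|G|\lesssim\delta^{-1}$ and $\mu^2m^{-2}T\lesssim m^{M-4\kappa-1}\le m$. Integrating \eqref{eq:parts}, we bound the expression in the lemma by a constant depending on $v$ times
\[
\mu^2\delta^{-1}+|\mu|m+m^{1-0.67p}+m^{M-4\kappa-1}J^{1-M}.
\]
The first three terms tend to zero, since $|\mu|\le m^{-3}$ and $p>3/2$. The power of $m$ in the last term is
\[
(M-1)\frac{8\kappa-1}{8\kappa+1}-4\kappa\le-\frac1{8\kappa+1}.\qedhere
\]
\end{proof}

\section{Escape from the action box}\label{sec:escape}

For $s\in\{1,-1\}$, the limiting system on $\mathbb C^B$ is
\begin{equation}\label{eq:model}
z'=i\partial_{\bar z}\mathcal H(z),\quad\mathcal H=sW-12\sum_{r=1}^N|z_{g_r}|^2.
\end{equation}
Let $\mathcal Q=\{z:1\le|z_n|^2\le R\text{ for all }n\in B\}$.

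\begin{lemma}\label{lem:escape}
There are $T_0,\eta>0$, depending only on $R$, such that no Lipschitz curve $z:[0,T_0]\to\mathbb C^B$ has all of the following properties:
\begin{itemize}
\item[(a)] it stays within distance $\eta$ of $\mathcal Q$;
\item[(b)] it solves \eqref{eq:model}, for one of the two signs, with an error at most $\eta$;
\item[(c)] if $R\ge3$, it starts within distance $\eta$ of $[0,\infty)^B$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, it suffices to treat $\eta=0$. Write $z_n=\sqrt{I_n}e^{i\theta_n}$.

\textit{The case $R<3$.} Here $B=\{0,1,2,3\}$. Put $\sigma=(1,-1,-1,1)$ and
\[
\Theta=\sum_n\sigma_n\theta_n,\quad U=\sqrt{I_0I_1I_2I_3},\quad V=U\sum_n\frac{\sigma_n}{I_n}.
\]
Then $\mathcal H=s(-\frac12\sum_nI_n^2+4U\cos\Theta)-12I_3$, and
\[
I_n'=4s\sigma_nU\sin\Theta,\quad\Theta'=-12-s\sum_n\sigma_nI_n+2sV\cos\Theta.
\]
As in \cite[Lemma~5.1]{TL26}, on $[1,R]^4$ we have
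\[
\frac{\partial V}{\partial I_0}=\frac U{2I_0}\Bigl(\frac1{I_3}-\frac1{I_0}-\frac1{I_1}-\frac1{I_2}\Bigr)\le0.
\]
By symmetry, the extreme values of $V$ occur at $(1,R,R,1)$ and $(R,1,1,R)$, so $|V|\le2(R-1)$. Consequently $\Theta'\le-6(3-R)$. On an interval of length $T_0=\pi/(3(3-R))$, the function $\cos\Theta$ takes both values $\pm1$.

Mark quantities at these two times by $\pm$. The action equations give $I_n^+-I_n^-=\sigma_nx$ for some real $x$. At each of the two times, two actions are at least $1+|x|$, so $U^\pm\ge1+|x|$. The midpoints $\hat I_n=(I_n^++I_n^-)/2$ lie in $[1+|x|/2,R-|x|/2]$. Conservation of $\mathcal H$ gives
\[
8(1+|x|)\le4(U^++U^-)=x\Bigl(12s+\sum_n\sigma_n\hat I_n\Bigr)\le|x|\bigl(12+2(R-1-|x|)\bigr).
\]
Thus $x\ne0$. Since $R<3$, it follows that $8+8|x|<16|x|-2x^2$. This says $2(|x|-2)^2<0$, which is impossible.

\textit{The case $R\ge3$.} All phases vanish initially. Each $n\ne0$ belongs to exactly one quartet, so
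\[
|\theta_n'|\le|z_n'|\le3R^{3/2}+12R^{1/2}\le15R^{3/2}.
\]
Up to time $T_0=1/(45R^{3/2})$, these phases have modulus at most $1/3$. Hence $\operatorname{Re}(z_{h_r}z_{k_r}\bar z_{g_r})\ge\cos1>1/2$ for every $r$. The common mode satisfies
\[
z_0'=is\Bigl(-|z_0|^2z_0+2\sum_{r=1}^Nz_{h_r}z_{k_r}\bar z_{g_r}\Bigr).
\]
Since $N\ge46R^2$, we obtain $s\operatorname{Im}z_0(T_0)\ge(N-R^{3/2})T_0>\sqrt R$. This contradicts $z(T_0)\in\mathcal Q$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

Let $q(t)$ be the confined trajectory of Section~\ref{sec:mass}. If $R\ge3$, assume also that $q_j(0)>0$ for all $j$. We derive a contradiction for small $\mu\ne0$.

\subsection{Selecting the block}

Take $c$ from Lemma~\ref{lem:average}. Since $M<8\kappa$, the equation
\[
\alpha=c\mu^2X^{8\kappa-2}+72S|\mu|X^{8\kappa-M}
\]
has a unique positive root $X$. As $c$ and $S$ are bounded, $X\to\infty$ when $\mu\to0$, uniformly in the trajectory. Let $m$ be the largest multiple of $4b$ not exceeding $X$. Because $c\ge1$, condition \eqref{eq:scale} holds. Because $X/m=1+O(1/m)$, formula \eqref{eq:detuning} gives
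\begin{equation}\label{eq:tuned}
\sigma^{m,r}\cdot\lambda=-\bigl(c\mu^2m^{-2}+12\beta\bigr)\bigl(1+O(1/m)\bigr),\quad1\le r\le N.
\end{equation}

\subsection{Comparison with the limiting system}

For $j\in B_m$, define
\[
\phi_j(t)=\int_0^t\bigl(\lambda_j+\Gamma+\mu^2\Omega_j(y)\bigr)\,dt'+12\beta t\,\mathbf 1_{\{j-m\in\{g_1,\dots,g_N\}\}}.
\]
By \eqref{eq:tuned}, Lemmas~\ref{lem:shift} and \ref{lem:average}, and \eqref{eq:scales}, for $t\le T$ and every $r$,
\begin{equation}\label{eq:phases}
\begin{aligned}
\sigma^{m,r}\cdot\phi(t)&=O\bigl(\mu^2T(m^{-3}+m^{8/3-M})\bigr)+o(1)\\
&=O\bigl(|\mu|m^{M-3}+|\mu|m^{8/3}\bigr)+o(1)=O(\varepsilon)+o(1).
\end{aligned}
\end{equation}
Set $\tau=\beta t$ and $z_n(\tau)=m^pe^{-i\phi_{m+n}(t)}Y_{m+n}(t)$ for $n\in B$. This curve stays within $o(1)$ of $\mathcal Q$ on $[0,T_0]$. If $R\ge3$, it starts within $o(1)$ of $[0,\infty)^B$.

After this substitution in \eqref{eq:block}, the phases enter only through the factors $e^{\pm i\sigma^{m,r}\cdot\phi}$. By \eqref{eq:phases}, $z$ solves \eqref{eq:model} with $s=\operatorname{sgn}\mu$ and an error at most
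\[
C_*(\kappa,R,M)\sqrt\alpha\,m^{M-4\kappa-2}+o(1).
\]
The constant $C_*$ is independent of $\alpha$ and of the realization. We therefore choose $\alpha$ so that
\[
C_*(\kappa,R,4\kappa+2)\sqrt\alpha\le\eta/2,
\]
and then fix $v$ by Proposition~\ref{prop:multiplier}. For $M=4\kappa+2$, the error is at most $\eta/2+o(1)$. For $3<M<4\kappa+2$, it is $o(1)$. In both cases Lemma~\ref{lem:escape} is contradicted once $|\mu|$ is below a threshold independent of the trajectory. This proves part (ii) and the last assertion of part (i).

\subsection{Primary tori and almost-periodic trajectories}

Let $\mathcal K$ be the set of initial points of forward complete trajectories in the tube. Each coordinate of such trajectories is uniformly Lipschitz, and coordinatewise convergence in the tube implies convergence in $h^1$. Hence $\mathcal K$ is compact. We have shown that it contains no point with all coordinates positive. There is therefore an integer $J$ such that
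\begin{equation}\label{eq:sector}
\text{no }q\in\mathcal K\text{ satisfies }|\arg q_j|\le1/J\text{ for all }|j|\le J.
\end{equation}

Suppose that $K$ parameterizes a primary invariant torus. Set $\theta_j=0$ for $|j|>J$. Since the functions $\psi_j$ are bounded, Brouwer's theorem gives a solution of $\theta_j=-\psi_j(\theta)$, $|j|\le J$. The point $K(\theta)$ contradicts \eqref{eq:sector}.

Suppose next that the tube contains a nonresonant almost-periodic trajectory. Bohr's theorem states that an almost-periodic function bounded away from zero has an argument equal to a linear function plus a real almost-periodic function; see \cite{JT45}. Approximate the almost-periodic parts by trigonometric polynomials. Then, uniformly in $t$ and with error at most $1/(2J)$, the vector $(\arg q_j(t))_{|j|\le J}$ equals
\[
\mathsf L\omega t+\psi(\omega t).
\]
Here $\omega\in\R^k$ has rationally independent entries, $\mathsf L$ is an integer matrix, and $\psi:\T^k\to\R^{2J+1}$ is continuous.

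Independence of the mean motions implies that $\mathsf L$ has a real right inverse $\mathsf L^+$. A fixed point of $\theta\mapsto-\psi(\mathsf L^+\theta)$ gives $x=\mathsf L^+\theta$ with $\mathsf Lx+\psi(x)=0$. By Kronecker's theorem, $\omega t$ comes arbitrarily close to $x$ in $\T^k$, again contradicting \eqref{eq:sector}. It remains only to prove the auxiliary estimates.

\section{Auxiliary estimates and selection of the multiplier}\label{sec:aux}

\subsection{Counting exponents of bounded energy}

For integers $a_1,\dots,a_k$, $k\ge2$, with a nonzero signed sum $h=\sum\pm a_n$, we have
\begin{equation}\label{eq:elementary}
\sum_na_n^2\le2k^2|h|\prod_n\la{a_n}.
\end{equation}
To see this, order them by decreasing modulus. If $|a_2|\ge|a_1|/(2k)$, the product is at least $a_1^2/(2k)$. Otherwise $|h|\ge|a_1|/2$.

\begin{lemma}\label{lem:count}
On $\mathcal A_d$ we have $\la{n_1}\lesssim\Pi_*(\ell)$. Moreover, $\sum_{\ell\in\mathcal A_d}\Pi_*(\ell)^{-s}<\infty$ for every $s>1$.
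\end{lemma}

\begin{proof}
If $n_1$ and $n_2$ carry the same sign in $\ell$, then $n_1^2\le d+\sum_{k\ge3}n_k^2\lesssim\Pi_*^2$. Otherwise $h=n_1-n_2$ is nonzero and is a signed sum of $n_3,n_4,\dots$. Thus $|h|\lesssim\Pi_*$, and \eqref{eq:elementary} gives
\[
|n_1+n_2|\le|h|^{-1}\Bigl(d+\sum_{k\ge3}n_k^2\Bigr)\lesssim\Pi_*.
\]
This proves the first claim.

Now fix the signs, the integer $\sum_jj^2\ell_j$, and the indices $n_3,n_4,\dots$. In either case, momentum and energy leave at most two choices for $(n_1,n_2)$. Summing over $n_3,n_4,\dots$ proves the second claim.
\end{proof}

\subsection{The random directions}

From now on, constants may depend on $\alpha$. Write each finitely supported $\ell\ne0$ as
\[
\ell=\tilde\ell+\sum_{m,r}t_{m,r}\sigma^{m,r},\quad t_{m,r}=\ell_{m+g_r},
\]
so that $\tilde\ell$ is supported on free indices. Define
\[
\rho(\ell)=\min\bigl(\{\la j:\tilde\ell_j\ne0\}\cup\{m^{8\kappa+1}:t_{m,r}\ne0\text{ for some }r\}\bigr).
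\]
By \eqref{eq:potential} and \eqref{eq:detuning}, $\ell\cdot\lambda$ is an affine function of the $\xi_j$, and one of its coefficients has modulus $\gtrsim1/\rho(\ell)$. Conditioning on all other variables gives, for $t>0$ and $\vartheta=19/20$,
\begin{equation}\label{eq:prob}
\mathbb P\{\dist(\ell\cdot\lambda,\Z)\le t\}\lesssim\rho(\ell)t,\quad
\mathbb E|\ell\cdot\lambda|^{-\vartheta}\lesssim\rho(\ell)^\vartheta.
\end{equation}
Let $\ell'$ be obtained from $\ell$ by deleting every restriction $\ell|_{B_m}$ that belongs to $\Lambda_m$. Then $\ell'=0$ exactly when $\ell\in\Lambda$. Since the blocks have bounded diameter,
\begin{equation}\label{eq:rho}
\rho(\ell)\lesssim\la j\quad\text{for every }j\in\supp\ell'.
\end{equation}

\subsection{The Diophantine condition}

Almost surely, no $\ell\cdot\lambda$ with $\ell\ne0$ is an integer. By \eqref{eq:prob} and the Borel--Cantelli lemma, \eqref{eq:DC} holds almost surely, with a random $\gamma>0$, on every family for which $\sum\rho/D_\kappa<\infty$. We consider three families, which together contain all $\ell\ne0$.

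\textit{Vectors $\ell\notin\Lambda$ with at least two nonzero entries.} Put $\theta=(8\kappa+1)/(8\kappa+5)\in(1/2,1)$. We claim that $\rho(\ell)\lesssim\prod_{j\in\supp\ell}\la j^\theta$. If $\ell'$ has at least two nonzero entries, this follows from \eqref{eq:rho}. Otherwise $\supp\ell'=\{j\}$, and $\ell$ has a nonzero restriction in some $\Lambda_m$, supported on at least four further indices. Then
\[
\rho(\ell)\lesssim\la j^\theta m^{(8\kappa+1)(1-\theta)}=\la j^\theta m^{4\theta},
\]
which proves the claim. Hence $\sum\rho/D_\kappa\lesssim\prod_j(1+4\la j^{\theta-2\kappa})<\infty$.

\textit{Vectors $\ell\in\Lambda$ with at least two nonzero $t_{m,r}$.} Taking products over the pairs $(m,r)$ with $t_{m,r}\ne0$, we have $\rho\le\prod m^{4\kappa+1/2}$. Each quartet has three indices belonging to no other quartet, so $D_\kappa\ge\prod t_{m,r}^6m^{6\kappa}$. Therefore
\[
\sum\rho/D_\kappa\le\prod_{m,r}(1+4m^{1/2-2\kappa})<\infty.
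\]

\textit{The vectors $t\sigma^{m,r}$ and $te_j$.} Here $\rho/D_\kappa$ is $O(mt^{-8})$ and $O(\la j^{-1}t^{-2})$, respectively. These bounds are summable over $|t|>m$ and over $|t|>\la j^{1/2}$, respectively. For all but finitely many of the remaining vectors, $|\ell\cdot w|\le1/2$. Since $\lambda_j-w_j$ is an integer, we then have $\dist(\ell\cdot\lambda,\Z)=|\ell\cdot w|$. This is at least $\alpha m^{-8\kappa}$ in the first case and $1/(200\la j)$ in the second, and hence is $\gtrsim1/D_\kappa(\ell)$.

This proves \eqref{eq:DC} almost surely.

\subsection{The weighted inverse bounds}

For nonnegative weights $f$, subadditivity and \eqref{eq:prob} give
\[
\mathbb E\Bigl(\sum_\ell\frac{f(\ell)}{|\ell\cdot\lambda|}\Bigr)^\vartheta\lesssim\sum_\ell\bigl(\rho(\ell)f(\ell)\bigr)^\vartheta.
\]
It suffices to show that the right-hand side is finite for each of the three sums in \eqref{eq:inverse}.

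For the first sum, $\ell'$ is nonzero and satisfies \eqref{eq:conserve}, so $|\ell'|_1$ is even and at least four. If $|\ell'|_1\ge6$, then \eqref{eq:rho} gives $\rho\lesssim\Pi_*^{1/4}$. Thus $\rho f\lesssim\Pi_*^{-13/12}$, and Lemma~\ref{lem:count} applies because $13\vartheta/12>1$.

If $|\ell'|_1=4$, write $\ell'=e_{j_1}+e_{j_2}-e_{j_3}-e_{j_4}$. By \eqref{eq:pattern}, its kinetic energy $2(j_1-j_3)(j_1-j_4)$ is bounded. Both factors are nonzero, so $\supp\ell'$ has bounded diameter. Hence $\ell$ is a sum of at most $d/4$ vectors with disjoint supports of bounded diameter, each of norm at least four. Choose an index $a_k$ from each support, with $|a_1|$ largest. Given these indices, there are boundedly many choices of $\ell$, and
\[
\rho\lesssim\la{a_1},\quad\Pi_*\gtrsim\la{a_1}^2\prod_{k\ge2}\la{a_k}^4,\quad\rho f\lesssim\prod_k\la{a_k}^{-5/3}.
\]
The $\vartheta$th power of the last bound is summable.

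For the second sum, \eqref{eq:rho} gives $\rho\lesssim\la{n_1}$, so $\rho f\lesssim\Pi_*^{-10/9}$. Lemma~\ref{lem:count} applies because $10\vartheta/9>1$.

For the third sum, $\rho f\le\Pi^{-1/3}\le\prod m^{-4/3}$, where the product runs over the boundedly many blocks met by $\ell$. Since $4\vartheta/3>1$, this sum also converges. Proposition~\ref{prop:multiplier}, and with it Theorem~\ref{thm:main}, is proved. \qed

\end{document}
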